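\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\mathbb{C}P^2}
\newcommand{\s}{\mathbb{C}P^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dbar}{\bar\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Segal's theorem for spaces of $J$-holomorphic maps to $\p$}
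\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be any tame almost complex structure on $\p$. We prove that the space of based degree $d$ $J$-holomorphic maps from a genus $g$ surface, with varying complex structure on the surface, is homology equivalent to the space of continuous maps up to dimension $3(d-2g)$. This is the range in Segal's theorem for the standard complex structure. Miller had proved a homology surjection up to dimension $(d-g-1)/3$. In genus zero we show that the homotopy type is independent of $J$. We also show that Segal's theorem can fail for compatible $J$ if one fixes the complex structure on a surface of positive genus, or replaces $\p$ by $\C P^m$ with $m\geq 3$. These results answer a question of Eliashberg.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper takes up a problem studied by Miller in \cite{Mi1} and \cite{Mi2}: to extend the work of Segal \cite{Se} to targets whose complex structure is not integrable. We begin with notation.

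\begin{definition}
Let $\Sigma_g$ be a closed oriented surface of genus $g$, and choose points $pt\in\Sigma_g$ and $p_0\in\C P^m$. Write $\Map_d^*(\Sigma_g,\C P^m)$ for the space of continuous maps $u$ of degree $d$ with $u(pt)=p_0$. Given a complex structure $j$ on $\Sigma_g$ and a smooth almost complex structure $J$ on $\C P^m$, write $\Hol_d^*((\Sigma_g,j),(\C P^m,J))$ for the subspace of $(j,J)$-holomorphic maps. Write $\Hol_d^*(\Sigma_g,(\C P^m,J))$ for the space of all such pairs $(j,u)$, with the $C^\infty$ topology. We refer to $(j,u)\mapsto u$ as the inclusion map.
\end{definition}

A map is a \emph{homology equivalence up to dimension $r$} if it is an isomorphism on $H_i(\,\cdot\,;\Z)$ for $i<r$ and a surjection for $i=r$. The words tame and compatible refer to the Fubini--Study form $\omega$, and $J_0$ is the standard complex structure. The following is proved in \cite{Se}.

\begin{theorem}[Segal]\label{segal}
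For every $j$, the inclusion
\[\Hol_d^*((\Sigma_g,j),(\C P^m,J_0))\to\Map_d^*(\Sigma_g,\C P^m)\]
is a homology equivalence up to dimension $(2m-1)(d-2g)$.
\end{theorem}

The next question is due to Eliashberg and is recorded in \cite{Mi2}.

\paragraph{Question} Does Theorem \ref{segal} hold for every compatible $J$ in place of $J_0$?

\medskip

A Morse theoretic approach to problems of this kind is discussed in \cite{CJS}. For $m=1$ the answer is yes, by uniformization. For $m=2$, the strongest earlier results that we know of are the following two, from \cite{Mi2} and \cite{Mi1} respectively.

\begin{theorem}[Miller]
For compatible $J$, the inclusion $\Hol_d^*(\Sigma_g,(\p,J))\to\Map_d^*(\Sigma_g,\p)$ is onto on $H_i$ for $i\leq (d-g-1)/3$. If $g=0$, it is onto for $i\leq 3d-3$.
\end{theorem}

Our main result shows that these spaces satisfy Segal's theorem in full.

\begin{theorem}\label{main}
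For every tame $J$ on $\p$, the inclusion
\[\Hol_d^*(\Sigma_g,(\p,J))\to\Map_d^*(\Sigma_g,\p)\]
is a homology equivalence up to dimension $3(d-2g)$.
\end{theorem}

In low genus we can also compare different $J$ outside the stable range.

\begin{theorem}\label{lowgenus}
For every tame $J$ and every $d$, there is a homotopy equivalence
\[\Hol_d^*(\s,(\p,J))\simeq\Hol_d^*(\s,(\p,J_0))\]
which commutes with the inclusion maps up to homotopy. All the homology groups of $\Hol_d^*(\Sigma_1,(\p,J))$ are independent of $J$.
\end{theorem}

By the computation of \cite{CCMM} for $J_0$, the genus zero inclusion is therefore not onto on $H_{3d+3}$ for any tame $J$. So the factor $3$ in Theorem \ref{main} cannot be increased.

Theorem \ref{main} lets $j$ vary and concerns only $\p$. Both restrictions are necessary. Recall that $\Map_d^*(\Sigma_g,\C P^m)$ is connected.

\begin{theorem}\label{counter}
\begin{enumerate}
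\item[(a)] For every $g\geq1$, every $j$ and every $d>2g$, there is a compatible $J$ such that $\Hol_d^*((\Sigma_g,j),(\p,J))$ is disconnected.
\item[(b)] There is a single compatible $J$ such that, for every $g\geq 1$ and a suitable $j$ on $\Sigma_g$, this space is disconnected for infinitely many $d$.
\item[(c)] For every $m\geq3$ there is a compatible $J$ on $\C P^m$ such that both $\Hol_d^*((\Sigma_g,j),(\C P^m,J))$ and $\Hol_d^*(\Sigma_g,(\C P^m,J))$ are disconnected for all $g$, all $j$ and all $d>2g$.
\end{enumerate}
\end{theorem}

Thus, for a fixed Riemann surface, the answer to Eliashberg's question is yes exactly when $m=1$ or $(m,g)=(2,0)$.

\paragraph{Outline of the proof}
For $J_0$, projection from a point $o\in\p$ turns a curve $u$ into a branched cover $f$ of $\s$ and a divisor $D=u^{-1}(o)$. The curves with given $(f,D)$ are the sections of a line bundle which do not vanish on $D$. For general $J$ we project along Gromov's pencil of $J$-lines through $o$. The projection of $u$ is then only quasiregular, but it becomes holomorphic after a change of $j$. The curves with given $(f,D)$ now solve a scalar quasilinear Beltrami equation. If we allow solutions that vanish on $D$, the solution space is standard at infinity, and apart from a piece of small dimension it does not change along a path $J_t$. Cohomology with compact supports assembles these statements about single fibers. Automatic transversality and Poincar\'e duality then convert the result into homology. No gluing construction is needed.

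Several ingredients are borrowed. The pencil is from \cite{G}. Duval \cite{Du} proved that projection along it is quasiregular, and Lemma \ref{pencil} refines his estimate at $o$. Siebert and Tian \cite{ST} studied $J$-curves in ruled surfaces through nonlinear $\dbar$-equations over the base. Our bound on critical points is a form of Sikorav's Pl\"ucker formulas \cite{Si}. Stratifying by common zeros and passing to compact supports is the method of \cite{Se}. The examples use the classical length--area argument and, as in the work of Lee and Parker \cite{LP}, a deformation of the complex structure by a holomorphic two-form.

Section \ref{secbel} collects the linear theory of the Beltrami equation. In Section \ref{secpencil} we construct the projection to branched covers, and in Section \ref{secfiber} we study its fibers. Theorems \ref{main} and \ref{lowgenus} are proved in Section \ref{secmain}, and Theorem \ref{counter} in Section \ref{secex}.

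\section{Beltrami operators}\label{secbel}

In this section we recall the standard facts on the Beltrami equation and derive two lemmas about operators on line bundles. See \cite{AIM} for background.

\subsection{Local theory}

Fix $\kappa<1$. For a measurable function $\nu$ on the unit disk $\D$ with $|\nu|\leq\kappa$, put $\dbar_\nu=\partial_{\bar z}-\nu\partial_z$. There is an exponent $p>2$, depending only on $\kappa$, for which the following hold with constants independent of $\nu$.

\begin{enumerate}
\item[(B1)] The equation $\dbar_\nu\phi=a$ has a solution operator which is bounded from $L^q(\D)$ to $W^{1,q}(\D)$ for all $q\in[2,p]$. If $a\in L^p_{loc}$, every $W^{1,2}_{loc}$ solution lies in $W^{1,p}_{loc}$ and satisfies interior estimates $\|\phi\|_{W^{1,p}}\leq C(\|a\|_{L^p}+\|\phi\|_{L^p})$.
\item[(B2)] There is a unique quasiconformal homeomorphism $\chi$ of $\bar\D$ fixing $0$ and $1$ with $\dbar_\nu\chi=0$. The maps $\chi^{\pm1}$ are uniformly H\"older, and some negative power of $|\chi_z|$ is locally integrable. If $\nu_n\to\nu$ almost everywhere, then $\chi_n\to\chi$ uniformly. The $W^{1,2}_{loc}$ solutions of $\dbar_\nu\delta=0$ on an open subset are the functions $h\circ\chi$ with $h$ holomorphic.
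\end{enumerate}

Suppose that $\delta$ is continuous and locally $W^{1,2}$ on $\D-0$, and that $\dbar_\nu\delta=a\delta$ with $a\in L^q(\D)$ for some $q>2$. Solving $\dbar_\nu\phi=a$ gives the similarity principle
\begin{equation}\label{sim}
\delta=e^\phi\,(h\circ\chi),
\end{equation}
with $\phi$ continuous on $\D$ and $h$ holomorphic on $\D-0$. If $\delta\not\equiv0$ grows at most polynomially at $0$, then $h$ is meromorphic. Its order is the winding number of $\delta$ on small circles, which we denote by $\ord_0\delta$. The order is nonnegative exactly when $\delta$ is bounded near $0$, and positive exactly when $\delta$ tends to $0$.

\subsection{Riemann--Roch and compactness}

Let $L$ be a holomorphic line bundle on a closed Riemann surface of genus $g$. Local statements refer to a fixed finite cover by coordinate disks with holomorphic frames.

\begin{definition}
A \emph{Beltrami operator} $\DD$ takes sections of $L$ to $L$-valued $(0,1)$-forms and has the local form $\dbar_\nu-A$, where $A$ is an $L^p$ function with values in $\mathrm{End}_\R(\C)$. For a divisor $B$, let $K(\DD,B)$ consist of $0$ and the solutions of $\DD\delta=0$ off the support of $B$ which have polynomial growth and satisfy $\ord_x\delta\geq -B(x)$ for all $x$.
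\end{definition}

\begin{lemma}\label{RR}
The set $K(\DD,B)$ is a real vector space. If $\deg L+\deg B>2g-2$, its dimension is $2(\deg L+\deg B+1-g)$. If $\deg L>2g-2$, then $\DD:W^{1,p}\to L^p$ is onto.
\end{lemma}

\begin{proof}
Use the maps $\chi$ of (B2) as the charts of a new complex structure. If $\delta=\tilde\delta\circ\chi$, then $\dbar_\nu\delta=(1-|\nu|^2)\overline{\chi_z}\,(\dbar\tilde\delta)\circ\chi$. By (B2) and H\"older's inequality, $L^p$ one-forms become $L^q$ one-forms for some $q>2$. Thus $\DD$ becomes a real linear Cauchy--Riemann operator with $L^q$ coefficients. The transition functions of $L$ become $W^{1,q}$, and a $W^{1,q}$ change of frames makes them smooth. Twisting by $B$ multiplies the antilinear coefficient by a function of modulus one, and $K(\DD,B)$ is the kernel of the twisted operator.

A Cauchy--Riemann operator of this class on a line bundle of degree $n$ has index $2(n+1-g)$, and is onto if $n>2g-2$; see \cite{HLS} and \cite[Theorem C.1.10]{MS}. This gives the dimension. It also gives continuous $W^{1,2}$ solutions of $\DD\delta=a$ for $a\in L^p$, and these lie in $W^{1,p}$ by (B1).
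\end{proof}

The next lemma allows the coefficients to concentrate at finitely many points. This is what happens when curves bubble.

\begin{lemma}\label{lincpt}
Let $\DD=\dbar_\nu-A$ be a Beltrami operator and let $F$ be a finite set containing the support of $B$. Let $\delta_n$ be nonzero sections defined off the support of $B$, with polynomial growth and $\ord\delta_n\geq-B$, which locally solve equations $\dbar_{\nu_n}\delta_n=A_n\delta_n$ with $A_n\in L^p$. Suppose that $\nu_n\to\nu$ almost everywhere, that $A_n\to A$ in $L^p_{loc}$ off $F$, and that $A_n$ is bounded in $L^2$.

Then, after multiplication by positive constants, a subsequence of $\delta_n$ converges to a nonzero element of $K(\DD,B)$ in $L^1_{loc}$ of the set $\{x: B(x)\leq0\}$.
\end{lemma}

\begin{proof}
Choose disjoint coordinate disks centered at the points of $F$. Scale $\delta_n$ so that its maximum norm outside the concentric disks of radius $1/4$ is $1$. In the disk at $x$, put $a_n=A_n\delta_n/\delta_n$ and write $\delta_n=e^{\phi_n}(h_n\circ\chi_n)$ as in \eqref{sim}. By (B1), $\phi_n$ is bounded in $W^{1,2}(\D)$ and in $W^{1,p}_{loc}(\D-0)$. Hence $h_n$ is uniformly bounded on the curve $\chi_n(\{|z|=1/2\})$. The maximum principle bounds the holomorphic function $z^{B(x)}h_n$ inside this curve.

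It follows that $\delta_n$ is locally bounded off $F$. By the interior estimates, a subsequence converges there, locally uniformly and weakly in $W^{1,p}_{loc}$, to a nonzero solution of $\DD\delta=0$. Passing to a further subsequence, we get $\delta=e^\phi(h\circ\chi)$ near $x$, where $z^{B(x)}h$ is holomorphic, $\phi\in W^{1,2}$, and $\dbar_\nu\phi$ is the weak $L^2$ limit $a$ of $a_n$. Since $|a|\leq|A|\in L^p$, the function $\phi$ is continuous. So $\delta\in K(\DD,B)$.

If $B(x)\leq0$, then $h_n$ is bounded near $x$, and $e^{\phi_n}$ is bounded in $L^2$ by Trudinger's inequality. This gives convergence in $L^1$ near $x$.
\end{proof}

\section{$J$-holomorphic curves and the pencil of lines}\label{secpencil}

In this section we write the $J$-holomorphic curve equation in coordinates adapted to a pencil, and we project the space of curves to a space of branched covers. Until Section \ref{secex} we write $\Sigma=\Sigma_g$ and assume $d\geq\max(2g,1)$; in the remaining cases Theorems \ref{main} and \ref{lowgenus} are trivial. Fix a smooth path of tame structures $J_t$, $t\in\R$, equal to $J_0$ for $t\leq0$ and to $J$ for $t\geq1$.

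\subsection{Coordinates adapted to a pencil}

A \emph{line} is a $J_t$-holomorphic sphere of degree one. We use the following facts from \cite[2.4.A]{G}; see also \cite{Si}. Lines are embedded, and two distinct lines meet once, transversely. There is a unique line through two given points, and a unique line tangent to a given complex direction. These lines depend smoothly on the data and on $t$.

Fix a point $o\neq p_0$. Let $\ell_t$ be the line through $o$ and $p_0$, and let $\ell_t'$ be another line through $p_0$. Identify $(T_o\p,J_t)$ with $\C^2$ so that $\ell_t$ is tangent to $(1,0)$. We make these choices smoothly in $t$, and constant for $t\leq0$ and for $t\geq1$. For $v\in\C^2-0$, let $\gamma_v$ be the holomorphically parametrized line with $\gamma_v(0)=o$, $\gamma_v'(0)=v$ and $\gamma_v(\infty)\in\ell'_t$. The formula
\[\Gamma_t[\zeta:v]=\gamma_v(1/\zeta)\]
defines a homeomorphism of $\p$ which preserves degrees. It identifies the total space of $\OO(1)\to\s$ diffeomorphically with $\p-o$. We use $(w,\zeta)$ for the base and fiber coordinates in either of the two standard charts. In the first chart, $(w,\zeta)$ is the point $\Gamma_t[\zeta:1:w]$ and $p_0=(0,0)$.

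\begin{lemma}\label{pencil}
In each chart, the $(1,0)$-forms of $J_t$ are spanned by
\[dw+\mu\,d\bar w\qquad\text{and}\qquad d\zeta-b\,d\bar w.\]
The functions $\mu$ and $b$ are smooth in $(t,w,\zeta)$ and vanish for $t\leq0$. There is $\kappa<1$ with $|\mu|\leq\kappa$. For bounded $w$ and all $i\geq0$,
\begin{equation}\label{symbol}
|\nabla_\zeta^i\mu|\leq C_i(1+|\zeta|)^{-1-i},\qquad|\nabla_\zeta^ib|\leq C_i(1+|\zeta|)^{-i},
\end{equation}
and the $t$-derivatives of $\mu$ and $b$ obey the same bounds. For bounded $w$ we also have $|d\zeta|\leq C(1+|\zeta|^2)$ in the Fubini--Study metric.
\end{lemma}

\begin{proof}
Since $\zeta$ is a holomorphic coordinate on each fiber, the $(1,0)$-forms are spanned by one form vanishing on the fibers and one restricting to $d\zeta$. They have the stated shape, with $|\mu|<1$, provided that $J_t$ induces the standard orientation on the $w$-plane. By connectedness and compactness, it is enough to check this and the estimates near $o$.

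Put $\xi=1/\zeta$, and take a chart $y$ centered at $o$ inducing our identification of $T_o\p$ with $\C^2$. Then $y=\xi(1,w)+O(|\xi|^2)$. Here $O(|\xi|^i)$ denotes a smooth function of $(t,w,\xi)$ vanishing to order $i$ along $\xi=0$. The $(1,0)$-forms are spanned by the components of $\eta=dy+Q(y)\,d\bar y$, where $Q(0)=0$. We have $\eta(\partial_{\bar\xi})=0$ and
\[\eta(\partial_\xi)=(1,w)+O(|\xi|),\quad\eta(\partial_w)=(0,\xi)+O(|\xi|^2),\quad\eta(\partial_{\bar w})=O(|\xi|^2).\]
The functions $\mu$ and $b$ are determined by $\eta(\partial_{\bar w})=\mu\,\eta(\partial_w)+\xi^2b\,\eta(\partial_\xi)$. By Cramer's rule, $\mu/|\xi|$ and $b$ are smooth functions of $(t,w,|\xi|,\arg\xi)$ up to $|\xi|=0$. This gives the orientation and \eqref{symbol}. The same formulas show that $d\xi$ is bounded near $o$.
\end{proof}

We take $p$ as in Section \ref{secbel} for this $\kappa$.

\subsection{Automatic transversality}

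Mark the point $pt\in\Sigma$, and two further points if $g=0$. The Teichm\"uller space $\T$ of the marked surface is diffeomorphic to $\R^{2\theta}$, where $\theta=0$ if $g=0$ and $\theta=3g-2$ otherwise. The space of complex structures is a principal bundle over $\T$. Its group is the identity component of the diffeomorphism group of the marked surface, and is contractible \cite{EE}. Choose a smooth section $\tau\mapsto j_\tau$.

\begin{definition}
Let $W$ be the space of triples $(t,\tau,u)$ with $u\in\Hol_d^*((\Sigma,j_\tau),(\p,J_t))$, and let $M_t$ be its fiber over $t$. For $e\geq1$, let $\RR_e$ be the space of pairs $(\tau,f)$, where $f:(\Sigma,j_\tau)\to\s$ is holomorphic of degree $e$ and $f(pt)=0$. We usually write $f$ for $(\tau,f)$.
\end{definition}

The inclusion $M_t\subset\Hol_d^*(\Sigma,(\p,J_t))$ is a homotopy equivalence, so we may work with $M_t$.

\begin{proposition}\label{manifold}
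The space $W$ is an oriented manifold, and $W\to\R$ is a submersion with fibers of dimension $N=6d-4g+2\theta$. The space $\RR_e$ is a manifold of dimension $4e-2g+2\theta$.
\end{proposition}

\begin{proof}
Consider the linearized equation at $u$, with $j$ varying and $u(pt)$ fixed. It is onto if $3d>c+1$, where $c$ is the number of zeros of $du$ counted with multiplicity. This is automatic transversality \cite{HLS}, \cite{IS}, in the form stated in \cite[Section 5.4]{Mi2}.

To bound $c$, project $u$ along the pencil through a point outside its image. By Lemma \ref{pencil} the result is quasiregular, so it is a branched cover of degree $d$. At a zero of $du$ of order $l$, the curve meets the line of the pencil with multiplicity at least $l+1$, and this multiplicity is the local degree of the cover. The Riemann--Hurwitz formula gives $c\leq2d+2g-2$. Since $d\geq2g$, we get $c+1<3d$.

For nonconstant maps to $\s$ the normal bundle is zero, so the linearization with varying $j$ is always onto. The dimensions are the Fredholm indices, and the orientation is the usual one on spaces of closed curves \cite{MS}.
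\end{proof}

\subsection{Projection to branched covers}

Let $Z\subset W$ be the closed set of maps into $\ell_t$. It is homeomorphic to $\R\times\RR_d$. Since $u(pt)=p_0$, no map outside $Z$ has image in a line through $o$.

\begin{definition}
Let $f\in\RR_e$ and let $D$ be an effective divisor on $\Sigma-pt$. Put $L_D=f^*\OO(1)\otimes\OO(D)$ and let $s_D$ be the canonical section of $\OO(D)$. Let $X^\circ(f,D)$ be the set of pairs $(t,\zeta)$, with $\zeta$ a section of $f^*\OO(1)$ off $D$, such that:
\begin{enumerate}
\item[(i)] $\sigma=s_D\zeta$ is a $W^{1,p}$ section of $L_D$ which vanishes at $pt$ and at no point of $D$;
\item[(ii)] in local coordinates, and with $\mu$ and $b$ taken at time $t$,
\begin{equation}\label{eq}
\dbar_\nu\zeta=b(f,\zeta)\overline{f'},\qquad\text{where }\nu=\mu(f,\zeta)\,\overline{f'}/f'.
\end{equation}
\end{enumerate}
We topologize this set by convergence of $t$ and uniform convergence of $\sigma$.
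\end{definition}

Equation \eqref{eq} says that $(f,\zeta)$ pulls both forms of Lemma \ref{pencil} back to multiples of $dz+\nu\,d\bar z$. In other words, $\Gamma_t(f,\zeta)$ is $J_t$-holomorphic for the measurable conformal structure defined by $\nu$.

\begin{proposition}\label{project}
There is a partition $W-Z=W^0\sqcup\dots\sqcup W^{d-1}$, with each $W^0\cup\dots\cup W^k$ open, and there are continuous maps
\[\Pi:W^k\to\RR_{d-k}\times\Sym^k(\Sigma-pt).\]
For each $(f,D)$ there is a continuous bijection $X^\circ(f,D)\to\Pi^{-1}(f,D)$ over $\R$.
\end{proposition}

\begin{proof}
We use the global form of (B2). A measurable conformal structure of bounded dilatation on $\Sigma$ is carried to a unique $j_\tau$ by a unique quasiconformal homeomorphism isotopic to the identity relative to the marked points. Both depend continuously on the structure, under convergence almost everywhere with uniformly bounded dilatation.

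Let $(t,\tau,u)\in W-Z$. The set $u^{-1}(o)$ is finite. Off this set, the base coordinate $w$ of $u$ is nonconstant and satisfies $w_{\bar z}=-\mu\overline{w_z}$. So $w=f\circ\chi$, where $\chi:(\Sigma,j_\tau)\to(\Sigma,j_{\tau'})$ is a homeomorphism as above and $f$ is holomorphic off a finite set. By positivity of intersections, $f$ takes each value at most $d$ times, so it extends holomorphically to $\Sigma$. The fiber coordinate $\zeta$ of $u\circ\chi^{-1}$ solves \eqref{eq}, and it is locally $W^{1,p}$ where it is finite.

Center a coordinate $z$ at a point $x\in\chi(u^{-1}(o))$. The function $\xi=1/\zeta$ vanishes at $x$ and solves $\dbar_\nu\xi=a\xi$ with $a$ bounded. So it has an order $l\geq1$ and is H\"older continuous. By \eqref{symbol}, $|\nu|\leq C|\xi|\leq C|z|^\alpha$ for some $\alpha>0$. The function $v=\xi/z^l$ has winding number zero and solves
\[\dbar_\nu v=(a+l\nu/z)\,v,\]
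with coefficient in $L^q$ for some $q>2$. By \eqref{sim}, $v$ is continuous and nonzero at $x$. It follows that $|\nu|\leq C|z|$, so the coefficient is bounded and $v\in W^{1,p}$. Let $D$ be the divisor with these multiplicities $l$. Then $(t,\zeta)\in X^\circ(f,D)$.

Write $f=[f_0:f_1]$. Then $\Gamma_t^{-1}\circ u\circ\chi^{-1}=[\sigma:s_Df_0:s_Df_1]$, and these three sections of $L_D$ have no common zero. Hence $d=\deg f+\deg D$. Define $W^k$ by the condition $\deg D=k$, and put $\Pi(t,\tau,u)=(f,D)$.

Along a convergent sequence in $W-Z$, the Beltrami coefficients of $w$ converge almost everywhere. So $\tau'_n\to\tau'$ and $\chi_n\to\chi$, and $f_n\to f$ locally uniformly off $D$. Therefore $\deg f\leq\deg f_n$ for large $n$, which is the openness claim. If the degrees are equal, then $f_n\to f$ uniformly. On a small disk around a point of $D$ the section $\zeta_n$ has no zeros, so the degree of $D_n$ in the disk is minus the winding number of $\zeta_n$ on its boundary. Thus $D_n\to D$, and $\Pi$ is continuous.

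Conversely, let $(t,\zeta)\in X^\circ(f,D)$, and let $\psi$ carry the structure $\nu$ to some $j_\tau$. The map $u=\Gamma_t(f,\zeta)\circ\psi^{-1}$ is of class $W^{1,q}$ for some $q>2$ and is $(j_\tau,J_t)$-holomorphic. So it is smooth. It depends continuously on $(t,\zeta)$ in $C^0$, and hence in $C^\infty$ by elliptic regularity. By uniqueness of $\chi$ and $\psi$, the two constructions are inverse to each other.
\end{proof}

\section{Curves over a fixed branched cover}\label{secfiber}

In this section $f$ and the complex structure on its domain are fixed, and we drop them from the notation. Our goal is Corollary \ref{fiber}, which limits how $X^\circ(D)$ can change with $t$. We first enlarge this space by allowing $\sigma$ to vanish on $D$.

\begin{definition}
Let $X(D)=\bigcup_{0\leq D'\leq D}X^\circ(D')$, topologized by convergence of $t$ and uniform convergence of $\sigma=s_D\zeta$. Put $e(D)=\deg f+\deg D$. Let $V$ be the space of holomorphic sections of $L_D$ vanishing at $pt$. Let $P$ be the orthogonal projection onto $V$ for the $L^2$ product over a small closed disk disjoint from $D$.
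\end{definition}

For $t\leq0$, the fiber of $X(D)$ over $t$ is $V$.

\subsection{Compactness}

Each point of $X(D)$ comes from a $J_t$-holomorphic map of degree at most $e(D)$. These maps have uniformly bounded energy, and our quasiconformal changes of variable alter the energy by a bounded factor. The last claim of Lemma \ref{pencil} therefore gives, in each coordinate disk,
\begin{equation}\label{energy}
\left\|\frac{\nabla\zeta}{1+|\zeta|^2}\right\|_{L^2}\leq C\qquad\text{for all }(t,\zeta)\in X(D).
\end{equation}
For each single solution this function is also in $L^p$, because near every point either $\zeta$ or $1/\zeta$ is of class $W^{1,p}$.

\begin{lemma}\label{cpt}
Let $(t_n,\zeta_n)\in X(D)$ with $t_n$ bounded, and put $R_n=\|\sigma_n\|_{C^0}$.
\begin{enumerate}
\item[(i)] If $R_n$ is bounded, then a subsequence converges in $X(D)$, with $\sigma_n$ converging in $W^{1,p}$.
\item[(ii)] If $R_n\to\infty$, then $\sigma_n/R_n$ is bounded in $W^{1,p}$, and a subsequence converges uniformly to a nonzero element of $V$.
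\end{enumerate}
In particular, $(t,P\sigma):X(D)\to\R\times V$ is proper.
\end{lemma}

\begin{proof}
In terms of $\sigma$, equation \eqref{eq} reads
\begin{equation}\label{eqsigma}
\dbar_\nu\sigma=\Phi,\qquad\Phi=s_Db\overline{f'}-\nu\zeta s_D'.
\end{equation}
By \eqref{symbol}, $\Phi$ is uniformly bounded. So $\|\sigma\|_{W^{1,p}}\leq C(1+\|\sigma\|_{C^0})$ by (B1).

In case (i), pass to a subsequence such that $t_n\to t$ and $\sigma_n\to\sigma$ uniformly and weakly in $W^{1,p}$. Then $\nu_n\to\nu$ and $\Phi_n\to\Phi$ boundedly almost everywhere, so $\sigma$ solves \eqref{eqsigma}. The convergence is strong, because
\[\dbar_{\nu_n}(\sigma_n-\sigma)=(\nu_n-\nu)\sigma_z+\Phi_n-\Phi\to0\quad\text{in }L^p.\]
As in Proposition \ref{project}, the limit defines a $J_t$-holomorphic map on a punctured surface. It has finite energy, so it extends over the punctures. By the proof of that proposition, $(t,\zeta)\in X^\circ(D')$ for some $D'$. Since $s_D\zeta$ is bounded, $D'\leq D$.

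In case (ii), a subsequence of $\sigma_n/R_n$ converges uniformly and weakly in $W^{1,p}$ to some $\hat\sigma\neq0$. Where $\hat\sigma\neq0$ we have $\nu_n\to0$ by \eqref{symbol}, so $\dbar\hat\sigma=0$ there. The derivative of $\hat\sigma$ vanishes almost everywhere on its zero set. Thus $\hat\sigma\in V$.
\end{proof}

By the lemma, convergence in $X(D)$ is the same as convergence of $t$ together with locally uniform convergence of $\zeta$ off $D$. Consequently the bijections of Proposition \ref{project} are homeomorphisms, and $X(D')$ is a closed subspace of $X(D)$ for $D'\leq D$.

\begin{lemma}\label{ift}
If $e(D)\geq2g$, then $X^\circ(D)$ is a manifold of dimension $2(e(D)-g)+1$.
\end{lemma}

\begin{proof}
By \eqref{symbol}, the first two derivatives of $\nu$ and $\Phi$ with respect to $(t,\sigma)$ are bounded wherever $|s_D|+|\sigma|$ is bounded below. So $(t,\sigma)\mapsto\dbar_\nu\sigma-\Phi$ is a $C^1$ map into $L^p$, on the open set of $W^{1,p}$ sections which do not vanish on $D$. Its derivative in $\sigma$ is a Beltrami operator $\DD$ on $L_D$. By Lemma \ref{RR}, $\DD$ is onto, and $K(\DD,-pt)$ has dimension $2(e(D)-g)$ and codimension two in $\ker\DD$. So $\DD$ remains onto on the sections vanishing at $pt$. Now apply the implicit function theorem.
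\end{proof}

\subsection{Differences of solutions}

We do not apply the implicit function theorem at the other points of $X(D)$, or at infinity. There we use the following uniqueness statement.

\begin{lemma}\label{inj}
Let $n(D)=2(\max(e(D),2g)-g)$.
\begin{enumerate}
\item[(i)] For each point of $X(D)$ there is a continuous map $\Lambda:X(D)\to\R^{n(D)}$ such that $(t,\Lambda)$ is injective near that point. In particular, $X(D)$ has covering dimension at most $n(D)+1$.
\item[(ii)] There is $R$ such that $(t,P\sigma)$ is injective on $\{|P\sigma|>R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(t,\zeta_1)$ and $(t,\zeta_2)$ be distinct points of $X(D)$, and put $\delta=\zeta_1-\zeta_2$. At each point of $\Sigma$, let $\zeta_+$ be the value of larger modulus and $\zeta_-$ the other. Let $\nu_+$ and $\partial_z\zeta_-$ be the corresponding values of $\nu_i$ and $\partial_z\zeta_i$. Write
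\[\mu(f,\zeta_1)-\mu(f,\zeta_2)=[\mu]\delta,\qquad b(f,\zeta_1)-b(f,\zeta_2)=[b]\delta.\]
If $|\delta|\leq1$, the real linear maps $[\mu]$ and $[b]$ are the averages of the derivatives along the segment from $\zeta_2$ to $\zeta_1$. Otherwise they are multiplication by the difference quotients. The two values can be joined by a path of length at most $3|\delta|$ on which $|\zeta|\geq|\zeta_-|$. So in both cases \eqref{symbol} gives $|[\mu]|\leq C(1+|\zeta_-|)^{-2}$ and $|[b]|\leq C(1+|\zeta_-|)^{-1}$. Subtracting the two equations, we get
\[\dbar_{\nu_+}\delta=A\delta,\qquad A=(\overline{f'}/f')\,(\partial_z\zeta_-)\,[\mu]+\overline{f'}\,[b],\]
and
\begin{equation}\label{Abound}
|A|\leq C\sum_{i=1}^2\left(\frac{|\nabla\zeta_i|}{1+|\zeta_i|^2}+\frac1{1+|\zeta_i|}\right).
\end{equation}
Thus $A\in L^p$, and by \eqref{energy} its $L^2$ norm is bounded independently of the two solutions.

We claim that $\ord\delta\geq-B$ for $B=D-pt$. This is clear at $pt$. At $x\in D$, let $l\leq D(x)$ be the larger of the pole orders of $\zeta_1$ and $\zeta_2$. Then $|\nu_+|\leq C|z|^l$. The bounded function $z^l\delta$ therefore solves an equation with coefficient $A\delta/\delta-l\nu_+/z\in L^p$. So its winding number is nonnegative, which proves the claim.

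For (i), let $\DD$ be the linearization of \eqref{eq} at the given point. It is a Beltrami operator on $f^*\OO(1)$, since its coefficient also satisfies \eqref{Abound}. Lemma \ref{RR}, applied after enlarging $B$ if $e(D)<2g$, gives $\dim K(\DD,B)\leq n(D)$. Choose $\Lambda$ real linear in $\zeta$, given by integration against smooth forms supported off $D$, and injective on $K(\DD,B)$. If (i) fails, there is a sequence of pairs of distinct solutions with equal $t$ and $\Lambda$, converging to the given point. By Lemma \ref{cpt}, they converge in $W^{1,p}_{loc}$ off $D$. So Lemma \ref{lincpt} applies to their differences, with limit operator $\DD$. It produces a nonzero element of $K(\DD,B)$ killed by $\Lambda$, a contradiction.

If (ii) fails, there is a sequence of pairs of distinct solutions with equal $t\in[0,1]$ and equal $P\sigma$, such that $|P\sigma|\to\infty$. Apply Lemma \ref{cpt}(ii) to both members of the pairs. Let $F$ consist of the support of $B$ and the zeros of the two holomorphic limits. By \eqref{symbol} and \eqref{Abound}, $\nu_+\to0$ and $A\to0$ in $L^p_{loc}$ off $F$. Lemma \ref{lincpt} now applies with $\DD=\dbar$. It produces a nonzero element of $V$ killed by $P$, again a contradiction.
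\end{proof}

\subsection{Dependence on the almost complex structure}

Dimension theory turns this injectivity into existence of solutions.

\begin{lemma}\label{domain}
Let $\Psi:Y\to\Omega$ be a proper continuous injection into a connected $n$-manifold. Suppose that $Y$ has a nonempty open subset $Y^\circ$ which is an $n$-manifold, and that $\dim(Y-Y^\circ)\leq n-2$. Then $\Psi$ is a homeomorphism and $Y^\circ$ is dense.
\end{lemma}

\begin{proof}
The map $\Psi$ is a closed embedding. The complement of $\Psi(Y-Y^\circ)$ in $\Omega$ is dense and connected \cite[Chapter IV]{HW}. The set $\Psi(Y^\circ)$ is closed in this complement, and it is open by invariance of domain. So it is the whole complement, and the closed set $\Psi(Y)$ is all of $\Omega$.
\end{proof}

Let $H_c^*$ denote sheaf cohomology with compact supports and integer coefficients. From now on $I\subset\R$ is a closed half-line, and for a space $Y$ over $\R$ we write $Y_I$ for the part over $I$. Note that $H_c^*(I\times T)=0$ for every locally compact Hausdorff space $T$.

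\begin{proposition}\label{constant}
We have $H_c^q(X(D)_I)=0$ for $q>2g+1$. If $\deg f\geq2g$, this holds for all $q$.
\end{proposition}

\begin{proof}
Call $D$ \emph{admissible} if $e(D)>2g$, or if $D=0$ and $e(D)=2g$. If $\deg f\geq2g$, then every $D$ is admissible. If $D$ is not admissible, then $\dim X(D)\leq2g+1$ by Lemma \ref{inj}, and there is nothing more to prove.

Suppose that $D$ is admissible, and put $n=n(D)=\dim_\R V\geq2$. By Lemma \ref{ift}, $X^\circ(D)$ is an $(n+1)$-manifold. Its complement is the union of the spaces $X(D-x)$ for $x\in D$, so it has dimension at most $n-1$. Let $X^+(D)$ be the closure of $X^\circ(D)$ in $X(D)$.

Take a point of $X^+(D)$ and a compact neighborhood $U$ of it in $X(D)$ on which $\Psi=(t,\Lambda)$ is injective. Let $\Omega$ be an open ball around the image of the point which misses $\Psi(\partial U)$. Apply Lemma \ref{domain} to $U\cap\Psi^{-1}(\Omega)$. It shows that $X^+(D)$ is open in $X(D)$, and that it is a manifold on which $t$ is a topological submersion.

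Next we consider the end. A general element of $V$ does not vanish on $D$, because either $D=0$ or $L_D(-pt)$ has degree at least $2g$. So $X^\circ(D)$ meets $\{|P\sigma|>R\}$ over $t=0$. By Lemmas \ref{cpt}, \ref{inj}(ii) and \ref{domain}, the set $\{|P\sigma|>R\}$ lies in $X^+(D)$, and $(t,P\sigma)$ maps it homeomorphically onto $\R\times\{v\in V:|v|>R\}$. Adding a point at infinity to each fiber of $X^+(D)$ therefore gives a proper topological submersion of manifolds onto $\R$. Such a map is a fiber bundle \cite[Essay II, \S1]{KS}, and here it is trivial. Over $I$, both the bundle and its section at infinity have $H_c^*=0$. Hence $H_c^*(X^+(D)_I)=0$.

It remains to bound $Y=X(D)-X^+(D)$. This set is open and closed in $X(D)$. It is proper over $\R$, since it lies in $\{|P\sigma|\leq R\}$. It has no points over $t=0$, since $V$ is connected. If $D'\leq D$ is admissible, the image of $Y\cap X^+(D')$ in $\R$ is open and closed and misses $0$, so it is empty. Thus $Y$ lies in the union of the spaces $X^\circ(D')$ with $D'$ not admissible. It follows that $\dim Y\leq2g+1$, and that $Y$ is empty if $\deg f\geq2g$.
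\end{proof}

\begin{corollary}\label{fiber}
We have $H_c^q(X^\circ(D)_I)=0$ for $q>2g+1+\deg D$. If $\deg f\geq2g$, this holds for all $q$.
\end{corollary}

\begin{proof}
For a subset $S$ of the support of $D$, the closed subspaces $X(D-x)$ with $x\in S$ intersect in $X(D-S)$. So there is a Mayer--Vietoris spectral sequence
\[E_1^{a,q}=\bigoplus_{|S|=a}H_c^q(X(D-S)_I)\ \Longrightarrow\ H_c^{a+q}(X^\circ(D)_I),\]
with $0\leq a\leq\deg D$. Apply Proposition \ref{constant}.
\end{proof}

\section{Comparison with the standard complex structure}\label{secmain}

In this section we prove Theorems \ref{main} and \ref{lowgenus}. Put $r=3(d-2g)$ and $\Map=\Map_d^*(\Sigma,\p)$.

\subsection{Segal's theorem with varying domain}

We need Theorem \ref{main} for $J_0$. An unbased statement of this kind is discussed in \cite{Ay}, whose author has since pointed out a gap in the argument. We deduce what we need directly from Theorem \ref{segal}.

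\begin{lemma}\label{family}
The map $M_0\to\Map$ is a homology equivalence up to dimension $r$.
\end{lemma}

\begin{proof}
Since $d\geq2g$, the Euler sequence gives $H^1(u^*T\p(-pt))=0$. So $\rho:M_0\to\T$ is a submersion. Its fibers are Segal's spaces, of dimension $n=6d-4g$. Theorem \ref{segal}, applied to one fiber, shows that $H_i(M_0)\to H_i(\Map)$ is onto for $i\leq r$.

By Poincar\'e duality, the stalk of $R^{n-i}\rho_!\Z$ at $\tau$ is $H_i(\rho^{-1}(\tau))$. A submersion is a product near each compact subset of a fiber. Hence the maps from these stalks to $H_i(\Map)$ form a map to the constant sheaf. By Theorem \ref{segal}, it is an isomorphism for $i<r$. A constant sheaf on $\T\cong\R^{2\theta}$ has compactly supported cohomology only in degree $2\theta$. So the Leray spectral sequence gives
\[H_i(M_0)\cong H_c^{n+2\theta-i}(M_0)\cong H_i(\Map)\qquad\text{for }i<r.\]
These groups are finitely generated, because the fibers of $\rho$ are algebraic varieties. A surjection between isomorphic finitely generated abelian groups is an isomorphism.
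\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{compare}
For every $t$, we have $H_i(W,M_t)=0$ for $i\leq r$. If $g\leq1$, this holds for all $i$.
\end{proposition}

\begin{proof}
The group $H_i(W,M_t)$ is the sum of the groups $H_i(W_I,M_t)$ for the two half-lines $I$ with endpoint $t$. By Proposition \ref{manifold} and Lefschetz duality,
\[H_i(W_I,M_t)\cong H_c^{N+1-i}(W_I).\]
So we must show that $H_c^q(W_I)=0$ for $q>N-r=3d+2g+2\theta$. It suffices to do this for $Z_I$ and for each $W^k_I$.

Since $Z_I=I\times\RR_d$, we have $H_c^*(Z_I)=0$. For $W_I^k$ we use the Leray spectral sequence of $\Pi$ with compact supports. The stalks of its coefficient sheaves are the groups $H_c^*(X^\circ(f,D)_I)$. If $k\leq d-2g$, they all vanish by Corollary \ref{fiber}. Otherwise $k\geq d-2g+1$, and they vanish above degree $2g+1+k$. The base is a manifold of dimension $4d-2k-2g+2\theta$. So $H_c^q(W_I^k)$ vanishes for $q$ greater than
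\[(4d-2k-2g+2\theta)+(2g+1+k)=4d-k+2\theta+1,\]
and this number is at most $3d+2g+2\theta$.

If $g\leq1$, every nonconstant $f$ has degree at least $2g$. Then only the first case occurs, and $H_c^*(W_I)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inclusion map is defined on all of $W$. We use mapping cylinders to form relative groups. In the exact sequences
\[H_i(\Map,M_0)\to H_i(\Map,W)\to H_{i-1}(W,M_0),\]
\[H_i(W,M_1)\to H_i(\Map,M_1)\to H_i(\Map,W),\]
take $i\leq r$. Lemma \ref{family} and Proposition \ref{compare} show first that $H_i(\Map,W)=0$, and then that $H_i(\Map,M_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowgenus}]
By Proposition \ref{compare}, the maps $M_0\to W\leftarrow M_1$ are homology isomorphisms when $g\leq1$. It remains to show that these three spaces are simply connected when $g=0$. By Theorem \ref{segal} they are connected and have $H_1=0$. So it is enough to prove that their fundamental groups are cyclic.

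Fix distinct points $z_1,\dots,z_d\neq pt$. Let $E\to\RR_d$ be the vector bundle with fiber $\bigoplus_i f^*\OO(1)_{z_i}$. Evaluating $\zeta$ at these points gives a continuous map $W^0\to\R\times E$ between manifolds of dimension $6d+1$. The difference of two distinct solutions has at most $d$ zeros by \eqref{sim}, and one of them is $pt$. So the map is injective, and hence open. For fixed $(t,f)$, its image in $E_f$ is closed by Lemma \ref{cpt}. This image contains $0$, because $\{\zeta=0\}$ is the line $\ell'_t$. Thus $W^0\cong\R\times E$. Its fundamental group is $\pi_1(\RR_d)\cong\Z$ \cite[\S6]{Se}.

We have $\dim Z=4d+1$. By Lemma \ref{inj} and the bound on dimension in terms of base and fibers \cite[Chapter VI]{HW}, applied to compact subsets, $\dim W^k\leq(4d-2k)+(2d+1)$. So $W-W^0$ has codimension at least two in $W$, and likewise in each $M_t$. Such a closed set separates no connected open set, so loops can be moved off it. Therefore $\pi_1(W)$ and $\pi_1(M_t)$ are quotients of $\Z$.
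\end{proof}

\section{Disconnected spaces of $J$-holomorphic maps}\label{secex}

In this section we prove Theorem \ref{counter}. In each case we construct a curve such that all maps near a cover of it have image in it. We use two standard facts. If a connected $J$-holomorphic curve maps a nonempty open set into a closed $J$-holomorphic curve, then its whole image lies in that curve \cite[Chapter 2]{MS}. For tame $J$ on $\C P^m$, any two points lie on a $J$-holomorphic sphere of degree one \cite{G}. Every $(\Sigma_g,j)$ has a map to $\s$ of each degree $d>2g$. So our spaces contain covers of a sphere of degree one through $p_0$ and any other chosen point.

\subsection{Fixed complex structure on the domain}

Let $S$ be a closed Riemann surface of positive genus. Let $c:S\to\p$ be a holomorphic immersion which is injective except for ordinary nodes.

Near each node, choose holomorphic coordinates $y=(y_1,y_2)$ in which the curve is $y_1y_2=0$. Take a local potential $\varphi$ for $\omega$ with $\varphi(0)=0$ and $\varphi\geq2\epsilon|y|^2$. Replace it by a regularized maximum of $\varphi$ and $\epsilon|y|^2+\epsilon'$, with $0<\epsilon'\ll\epsilon$. This gives a cohomologous K\"ahler form which is a multiple of the Euclidean form near each node. By Moser's theorem we may use it in place of $\omega$. By homogeneity we may place $p_0$ at any point of $c(S)$.

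Extend $c$ to an immersion of a thin disk bundle $\pi:\mathcal N\to S$, injective except for the plumbings at the nodes. Choose its fibers to be orthogonal to $S$, and to be the coordinate disks near the nodes. The vertical bundle $\mathcal V$ is symplectic, and $d\pi$ identifies its symplectic complement $\mathcal H$ with $\pi^*TS$.

Choose a nonzero holomorphic one-form $\alpha_1+i\alpha_2$ on $S$. Choose an open disk $\Delta\subset S$ away from its zeros and from the plumbings. Let $\lambda\geq1$ be a smooth function on $\mathcal N$ which exceeds $1$ exactly on $\pi^{-1}(\Delta)-S$. We define $J$ so that it preserves $\mathcal V$ and $\mathcal H$. On $\mathcal V$ it is any compatible structure which is standard near the nodes. On $\mathcal H$ it is pulled back from $S$ where $\lambda=1$, and over $\Delta$ it makes $\alpha_1+i\lambda\alpha_2$ a $(1,0)$-form. This $J$ is compatible, it is standard near the nodes, and $S$ is $J$-holomorphic. After shrinking $\mathcal N$, it descends and extends to a compatible structure on $\p$.

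\begin{proposition}\label{trap}
For any $g$, $j$ and $d>0$, the maps with image in $c(S)$ form an open and closed subset of $\Hol_d^*((\Sigma_g,j),(\p,J))$.
\end{proposition}

\begin{proof}
The subset is closed, and its elements have the form $c\circ\phi_0$ with $\phi_0:(\Sigma_g,j)\to S$ holomorphic. A nearby $J$-holomorphic map lifts to a map $u$ into $\mathcal N$, and $\phi=\pi\circ u$ is homotopic to $\phi_0$. The form $\phi^*\alpha_1+i(\lambda\circ u)\phi^*\alpha_2$ has type $(1,0)$. Therefore
\[\int(\lambda\circ u)\,|\phi^*\alpha_2|^2=\int\phi^*(\alpha_1\wedge\alpha_2)=\int\phi_0^*(\alpha_1\wedge\alpha_2)=\int|\phi_0^*\alpha_2|^2.\]
The harmonic form $\phi_0^*\alpha_2$ is the unique form of least $L^2$ norm in its cohomology class. Since $\lambda\geq1$, we get $\phi^*\alpha_2=\phi_0^*\alpha_2$. This form has finitely many zeros, so $\lambda\circ u\equiv1$. Hence $u$ maps the nonempty open set $\phi^{-1}(\Delta)$ into $S$, and so its whole image lies in the curve.
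\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(a) and (b)]
Covers of lines lie outside the subset of Proposition \ref{trap}, so we only need that subset to be nonempty.

For (a), take $S=(\Sigma_g,j)$. Embed it by a line bundle of degree $d>2g$, let $c$ be a generic projection to $\p$, and take $p_0=c(pt)$.

For (b), let $S$ be a smooth cubic with origin $p_0$. For each $g\geq1$, choose a branched cover $\phi:(\Sigma_g,j)\to S$ with $\phi(pt)=p_0$. Composing with multiplication by $n$ on $S$ gives maps of degree $3n^2\deg\phi$ for all $n\geq1$.
\end{proof}

\subsection{Higher dimensional projective spaces}

\begin{proof}[Proof of Theorem \ref{counter}(c)]
Let $Y$ be the total space of the bundle
\[T^*\s\oplus\OO(m+1)\oplus\OO^{m-3}\]
over $\s$, and let $\ell$ be its zero section. This bundle has the same rank and degree as the normal bundle of a line in $\C P^m$. Choose a K\"ahler form near $\ell$ which gives $\ell$ the area of a line and makes $T\ell$ and the summands orthogonal along $\ell$. By the symplectic neighborhood theorem, a neighborhood of $\ell$ is symplectomorphic to a neighborhood of a line through $p_0$. So it suffices to construct $J$ near $\ell$ and then extend it. Let $J'$ be the complex structure of $Y$.

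Let $\pi:Y\to T^*\s$ be the projection. Write $w$ for the component in $T^*\s$ and $z$ for the remaining fiber components. Let $\Omega$ be the canonical holomorphic two-form on $T^*\s$, and put
\[\beta=\pi^*\bigl(\mathrm{Re}\,\Omega+i\partial\dbar|w|^2\bigr),\]
using the round metric. This form is exact. Let $\mathcal H$ be the orthogonal complement of $\ker d\pi$. Since $T^*\s$ is negatively curved, $\beta(v,J'v)\geq0$ for nonzero $v\in\mathcal H$. Equality holds only when $d\pi(v)$ is tangent to the zero section of $T^*\s$.

Along $\ell$ we have $\mathcal H=T\s\oplus T^*\s$. Define an antilinear map $K:T\s\to T^*\s$ by $\langle Kv,v'\rangle=\mathrm{Re}\,\Omega(v,v')$. Together with its adjoint, it gives a symmetric antilinear endomorphism of $\mathcal H|_\ell$. Extend this to a symmetric antilinear endomorphism $K$ of $\mathcal H$. Then $J'_s=J'\exp(-sJ'K)$ is a family of compatible structures on $\mathcal H$, and
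\[\frac{d}{ds}\Big|_{s=0}\beta(v,J'_sv)=|Kv|^2>0\qquad\text{for }0\neq v\in T\ell.\]
This derivative stays positive for small $s$ and for unit vectors close to $T\ell$. On the other unit vectors of $\mathcal H$ near $\ell$, the quantity $\beta(v,J'v)$ has a positive lower bound. So there is $s_0>0$ such that, on a neighborhood of $\ell$, we have $\beta(v,J'_sv)>0$ for all nonzero $v\in\mathcal H$ and $0<s\leq s_0$.

Let $J$ equal $J'$ on $\ker d\pi$ and $J'_{|z|^2}$ on $\mathcal H$. It is compatible, and $\ell$ is $J$-holomorphic. Near $\ell$ we have $\beta(v,Jv)\geq0$ for every tangent vector $v$. The inequality is strict if $v$ is based outside $\ell$ and $d\pi(v)\neq0$.

Let $u$ be a closed connected $J$-holomorphic curve of positive degree in this neighborhood. Since $\int u^*\beta=0$, it maps the nonempty open set where $d(\pi\circ u)\neq0$ into $\ell$. So its image is $\ell$. The covers of $\ell$ therefore form a nonempty open and closed subset of each of the two mapping spaces. This subset is proper, because some sphere of degree one passes through $p_0$ and a point outside $\ell$.
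\end{proof}

\begin{remark}
These examples concern injectivity on homology. We do not decide whether the inclusion map remains surjective in Segal's range for every fixed $j$ in positive genus, or for $m\geq3$.
\end{remark}

\end{document}
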